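\documentclass[prl,aps,10pt,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Environment mediated genuine multipartite entanglement at any temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spins that share a heat bath can be entangled in equilibrium without interacting
directly. The evidence so far is numerical or perturbative and concerns a few
spins. We prove the effect for any number $N\ge2$ of spins, any spin length $s$
and any bath with finite reorganisation energy. At every nonzero coupling the
bare spins are genuinely $N$-partite entangled below an explicit temperature.
This temperature grows without bound with the coupling, with $N$ and with $s$,
so the entanglement is confined neither to low temperatures nor to intermediate
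couplings. For large $N$ at fixed collective coupling we find the exact boundary
of the entangled region. On one side the partial transpose is negative, and on
the other the state approaches the fully separable states in trace norm.
Finally, a cold and fast bath produces genuine multipartite entanglement of the
largest possible dimension, $2s+1$.
\end{abstract}

\maketitle

A reservoir usually removes entanglement from the systems it touches. When
several systems touch the same reservoir, it also carries an interaction between
them, and this interaction can entangle them~\cite{Braun}. Which effect wins in
equilibrium is hard to decide, because the reduced state is not known in closed
form.

Lee, Najafabadi, Schumayer, Kwek and Hutchinson~\cite{Lee} studied this question
for non-interacting spins in a common harmonic bath. They applied second-order
polaron theory to at most six qubits and to pairs of spins with $s\le3$, and
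path-integral simulations to bare pairs. They found entanglement at low
temperature in a window of intermediate couplings. Their multipartite witness
excludes full separability, but does not show that all the spins take part in
the entanglement. More recently, Williamson \emph{et al.}~\cite{Williamson}
obtained the entanglement of two qubits analytically, to lowest order in the
coupling or in the width of the spectral density. In the limit of infinite
coupling the state is known to become separable~\cite{Cresser,Williamson}.

More is known for related models. Pair entanglement has been computed in the
ground state of the Dicke model~\cite{Lambert}. Thermal entanglement of directly
coupled spins has been studied for small systems~\cite{Rossignoli} and in the
random phase approximation~\cite{Matera}. Spin-squeezing inequalities are
complete at large $N$ as far as first and second moments are
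concerned~\cite{TothKnapp}. Math\'e \emph{et al.}~\cite{Mathe} observed
numerically that they often locate the true separability temperature of fully
connected models. Rigorous separability bounds at high temperature exist for
broad classes of spin Hamiltonians~\cite{Bakshi,Putterman}, including a
threshold that is sharp in the worst case~\cite{Kiani}. None of these results
determines when a bath entangles $N$ spins.

Here we treat the exact reduced state of the bare spins. We first derive a
criterion for genuine multipartite entanglement that can be evaluated from the
structure factor, and prove that the equilibrium state meets it below an
explicit temperature. We then locate the boundary of the entangled region at
large $N$. Last, we show that the entanglement can involve all $2s+1$ levels.

\medskip
\emph{Model} --- Consider $N\ge2$ spins of length $s$, with
$S_\ell=\sum_j s_\ell^{(j)}$, and
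\begin{equation}
H=-\Delta S_x-(\epsilon+B)S_z+\sum_k\omega_kb_k^\dagger b_k,
\qquad B=\sum_kg_k(b_k^\dagger+b_k),\qquad \Delta>0 .
\end{equation}
This is the Hamiltonian of Ref.~\cite{Lee}, rotated by $\pi$ about $y$ and with
a factor $\frac12$ absorbed in $\epsilon$ and $\Delta$. As there, it has no
counterterm, and we study
$\rho=\Tr_{\rm B}e^{-\beta H}/\Tr e^{-\beta H}$, which includes all sectors of
total spin. We set $\hbar=k_{\rm B}=1$ and $\beta=1/T$.

The spectral density $J(\omega)=\sum_kg_k^2\delta(\omega-\omega_k)$ is
proportional to a coupling strength $\gamma$. Define
\begin{equation}
K(\nu)=\int_0^\infty\frac{2\omega J(\omega)}{\omega^2+\nu^2}\,d\omega,\qquad
\Lambda=NsK(0),\qquad \Omega=\Delta+|\epsilon|+\Lambda .
\end{equation}
The collective coupling $\Lambda$ is the field that the bath exerts when all
spins point along $z$. We assume only $0<K(0)<\infty$. This covers discrete
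modes and the super-Ohmic, Ohmic and Lorentzian baths of Ref.~\cite{Lee}.

We use the standard stochastic form of the influence functional~\cite{Moix,Lee}.
Let $\nu_n=2\pi nT$ and $K_n=K(\nu_n)$ for $n\in\mathbb Z$. Let $e_n$ be the
real orthonormal Fourier basis on $[0,\beta]$, with cosines for $n\ge0$ and
sines for $n<0$. Let $\xi=\sum_n\xi_ne_n$, where the $\xi_n$ are independent
centred Gaussians of variance $K_n$. If $\sum_nK_n<\infty$, then
\begin{equation}\label{eq:rep}
\rho=\frac{\E\,U_\xi^{\otimes N}}{Z}=\E_*\,r_\xi^{\otimes N},\qquad
U_\xi=\mathcal T\exp\int_0^\beta\!\big[\Delta s_x+(\epsilon+\xi(\tau))s_z\big]d\tau .
\end{equation}
Here $z_\xi=\Tr U_\xi>0$, $r_\xi=U_\xi/z_\xi$ and $Z=\E z_\xi^N$, and $\E_*$ is
the probability average with the extra weight $z_\xi^N/Z$. The matrices $r_\xi$
are real but not symmetric, so Eq.~\eqref{eq:rep} is not a separable
decomposition.

Expanding in $\Delta$ and averaging turns Eq.~\eqref{eq:rep} into a sum over
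spin paths with positive weights. The bath contributes the factor
$\exp(\frac12\sum_nK_nS_n^2)$, where $S_n=\int e_nS_z\,d\tau$ and
$\sum_nS_n^2\le\beta N^2s^2$. This form defines $\rho$ for every admissible $J$.
By dominated convergence, $\rho$ is continuous under bounded pointwise
convergence of the sequence $(K_n)$.

We will need the single-spin functions
\begin{equation}
z_s(\theta)=\sum_{l=-s}^se^{l\theta},\qquad m(\theta)=\frac{z_s'(\theta)}{z_s(\theta)},\qquad
V(\theta)=\frac{m(\theta)}2\coth\frac\theta2 .
\end{equation}
They are the partition function, magnetisation and transverse variance of a spin
in a field $T\theta$. The Brillouin function $m$ satisfies $m(0)=0$ and $m''<0$
for $\theta>0$.

\medskip
\emph{Entanglement witness} --- A state is biseparable if it is a mixture of
pure states that each factorise across some cut. Otherwise it is genuinely
multipartite entangled (GME). Let $\Pi$ project on the permutation-symmetric
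subspace, let $\bar Y$ be the average of $s_y^{(i)}s_y^{(j)}$ over pairs $i<j$,
and put
\begin{equation}
C=-\av{\bar Y},\qquad w=1-\av{\Pi}.
\end{equation}
For $w=0$ it is known that $C>0$ implies entanglement~\cite{TothGuhne} and that
such entanglement is genuine~\cite{Ichikawa}. A thermal state has $w>0$, so we
need a stable version.

\begin{lemma}\label{lem}
Every biseparable state satisfies $C\le4s^2\sqrt w$.
\end{lemma}

\emph{Proof.} The square root is concave, so it suffices to treat a pure state
$\psi$ that factorises across a cut. Choose $i,j$ on opposite sides and put
$Y=s_y^{(i)}s_y^{(j)}$, $\psi_0=\Pi\psi$ and $\psi_1=\psi-\psi_0$. Since
$\Pi Y\Pi=\Pi\bar Y\Pi$ and $[\bar Y,\Pi]=0$,
\[
\av{\bar Y}-\av{Y}=\av{\psi_1|\bar Y-Y|\psi_1}-2\,{\rm Re}\av{\psi_0|Y|\psi_1}
\ge-2s^2w-2s^2\sqrt w .
\]
The operator $D=s_y^{(i)}-s_y^{(j)}$ has norm $2s$ and
$\av{\psi_0|D|\psi_0}=0$, so $|\av{D}|\le4s\sqrt w$. Hence
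$\av{Y}=\av{s_y^{(i)}}\av{s_y^{(j)}}\ge-\av{D}^2/4\ge-4s^2w$. Altogether
$C\le s^2(2\sqrt w+6w)$, which proves the claim for $w\le1/9$. For $w>1/9$ it
follows from $C\le s^2$. $\square$

The criterion can be tested with the zero-wavenumber structure factors
$\mathfrak S_{\ell\ell}=\sum_{i<j}\av{s_\ell^{(i)}s_\ell^{(j)}}$ used in
Ref.~\cite{Lee}. Indeed $C=-\mathfrak S_{yy}/\binom N2$. The multiplet of total
spin $Ns$ is symmetric, and all other eigenvalues of $\mathbf S^2$ are lower by
at least $2Ns$. Therefore
\begin{equation}\label{eq:wbar}
w\le\bar w=\frac{N-1}{2s}\Big[s^2-\binom N2^{-1}\sum_\ell\mathfrak S_{\ell\ell}\Big].
\end{equation}

\medskip
\emph{Results} --- We begin with a finite number of spins. Because $r_\xi$ is
real and $s_y$ is imaginary, $\Tr(r_\xi s_y)$ is imaginary. Thus
\begin{equation}\label{eq:sign}
C=\E_*\,|\Tr(r_\xi s_y)|^2 ,
\end{equation}
and the bath gives $C$ the entangling sign at every coupling. It remains to
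compare $C$ with $w$.

\begin{theorem}\label{thm1}
For any $N\ge2$, $s$, $\epsilon$, $\Delta>0$ and $J$ with $0<K(0)<\infty$, let
\begin{equation}
\delta=\frac{\Delta^2K(2\Omega)}{320\,\Omega^3},\qquad
T_{\rm G}=\frac{\Omega}{6\ln(8\sqrt N/\delta)} .
\end{equation}
For $0<T<T_{\rm G}$ the state $\rho$ is GME and each of its two-spin marginals
is entangled. For $T\le T_{\rm G}/2$, every biseparable state $\sigma$ obeys
$\|\rho-\sigma\|_1>\delta^2/10$.
\end{theorem}

\emph{Proof.} Since $\Delta^2K(2\Omega)\le\Delta^2\Lambda\le4\Omega^3/27$, we
have $\delta\le1/2160$ and $T_{\rm G}<\Omega/4$. Appendix A shows that, for
$T\le\Omega/4$,
\begin{equation}\label{eq:two}
w\le4(N-1)e^{-\beta\Omega/3},\qquad C\ge s^2\delta .
\end{equation}
For $T<T_{\rm G}$ these give $C>4s^2\sqrt w$, so $\rho$ is GME by
Lemma~\ref{lem}. A two-spin marginal has the same $C$ and no larger $w$, so it
is entangled too. For $T\le T_{\rm G}/2$ we have $w\le\delta^4/1024$. Any state
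within $\delta^2/10$ of $\rho$ then has $C>0.99s^2\delta$ and
$4\sqrt w\le4(\delta^2/20+\delta^4/1024)^{1/2}<0.9\delta$, and is GME. $\square$

As $T_{\rm G}>0$, an arbitrarily weak coupling entangles all $N$ spins once the
bath is cold enough. In the other direction, $\nu^2K(\nu)$ is increasing, so
$\delta\ge\Delta^4K(2\Delta)/(320\,\Omega^5)$. If any one of $\gamma$, $N$ and
$s$ tends to infinity with the other parameters fixed, it follows that
\begin{equation}\label{eq:growth}
T_{\rm G}\ge{\rm const}\times\frac{\Lambda}{\ln(\Lambda/\Delta)}\longrightarrow\infty .
\end{equation}
At any given temperature the state is therefore GME for all sufficiently strong
couplings. At any given temperature and coupling, it is GME for all sufficiently
large $N$ or $s$.

For the bare spins, then, the coupling window of Ref.~\cite{Lee} has no upper
edge. The entanglement does become small at strong coupling, as
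Ref.~\cite{Cresser} requires. However, the distance to the biseparable states
falls no faster than a power of $\gamma$, in contrast with the exponential decay
of entanglement found in the polaron frame~\cite{Lee}.

We next take $N\to\infty$ at fixed $\Lambda$, where a necessary and sufficient
condition can be found. Write $K_n=\lambda\kappa_n/N$, with $\lambda=\Lambda/s$
and $\kappa_n=K_n/K_0$ independent of $N$. The mean field $h$ maximises
\begin{equation}
\phi(h)=\ln z_s(\beta E_h)-\frac{\beta h^2}{2\lambda},\qquad
E_h=\sqrt{\Delta^2+(\epsilon+h)^2}.
\end{equation}
The maximiser is unique, except for $\epsilon=0$ and
$\lambda m(\beta\Delta)>\Delta$, where there are two, $\pm h$. We call the
boundary of this region, $\epsilon=0$ and $\lambda m(\beta\Delta)=\Delta$, the
critical line. It is the superradiant transition of the Dicke
model~\cite{HeppLieb}. At a maximiser put $E=E_h$, $\theta=\beta E$,
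$m=m(\theta)$, $V=V(\theta)$ and $\alpha=\lambda m\Delta^2/E$, and define
\begin{equation}\label{eq:Q}
Q=\frac{2\sinh\theta}{\theta}\sum_{n\ge1}
\frac{\alpha\kappa_n\nu_n^2}{(\nu_n^2+E^2)(\nu_n^2+E^2-\alpha\kappa_n)} .
\end{equation}

\begin{theorem}\label{thm2}
Fix $s$, $\epsilon$, $\Delta$, $\Lambda$ and $T>0$ off the critical line. Fix
the shape of $J$, with $\int J\,d\omega<\infty$, and let $N\to\infty$.

(a) If $Q<1$, there are fully separable states $\sigma_N$ with
$\|\rho-\sigma_N\|_1\to0$.

(b) If $Q>1$, split the spins into two halves whose sizes differ by at most one.
There is $c>0$ such that, for all large $N$, $\|\rho-\sigma\|_1\ge c$ for every
state $\sigma$ with positive partial transpose across this cut.
\end{theorem}

The proof is in Appendix B. It shows that $S_y/\sqrt N$ is asymptotically
Gaussian with variance $V[1-Q/\cosh^2(\theta/2)]$. Hence $Q>1$ exactly when this
variance is below $\frac m2\tanh\frac\theta2$. That value is a quarter of the
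single-spin quantum Fisher information, which is the convex roof of the variance
and enters known entanglement criteria~\cite{Yu,TothFrowis}. For qubits it
equals $m^2$, the spin-squeezing bound of Ref.~\cite{Sorensen}. Part (a) is a
converse for the whole state: when the variance exceeds this value, no
measurement distinguishes $\rho$ from a separable state with nonvanishing bias.

The witness of Ref.~\cite{Lee} misses this region entirely. For qubits, in terms
of Pauli matrices, its value at zero wavenumber is
$1-\av{\sigma_x\sigma_x-\sigma_y\sigma_y+\sigma_z\sigma_z}$. This tends to
$1-4m^2>0$ at every $T>0$, even where $Q>1$.

Equation~\eqref{eq:Q} also fixes the scaling of the boundary. Take $\epsilon=0$.
As $\Lambda\to0$ along $T=\Delta/[c\ln(\Delta/\Lambda)]$, we have $E=\Delta$ and
$\alpha\sim\Lambda\Delta$, so $Q$ is of order $(\Delta/\Lambda)^{c-1}$. As
$\Lambda\to\infty$ along $T=\Lambda/[c\ln(\Lambda/\Delta)]$, we have
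$E\sim\Lambda$ and $\alpha=\Delta^2$. If $\int\omega J\,d\omega<\infty$, then
$\kappa_n$ is of order $\nu_n^{-2}$, so $Q$ is of order $e^{\beta E}/E^4$, that
is, $Q=(\Lambda/\Delta)^{c-4+o(1)}$. The boundary therefore lies at
\begin{equation}
T\simeq\frac{\Delta}{\ln(\Delta/\Lambda)}\quad(\Lambda\to0),\qquad
T\simeq\frac{\Lambda}{4\ln(\Lambda/\Delta)}\quad(\Lambda\to\infty),
\end{equation}
for every $s$. The second law has the same form as Eq.~\eqref{eq:growth}.

We turn finally to the number of levels involved. The GME-dimension of a state
is the least $d$ for which it is a mixture of pure states that each have Schmidt
rank at most $d$ across some cut~\cite{Spengler,Cobucci}. It cannot exceed
$2s+1$, and for $N=2$ it is the Schmidt number.

\begin{theorem}\label{thm3}
Fix $N\ge2$, $s$, $\epsilon$ and $\Delta$, and let
$J(\omega)=J_1(\omega/\omega_{\rm c})$ with $0<K(0)<\infty$. There is $T_0>0$
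such that, for each $0<T<T_0$ and all sufficiently large $\omega_{\rm c}$, the
state $\rho$ has GME-dimension $2s+1$.
\end{theorem}

Appendix C gives the proof. For the super-Ohmic bath of Ref.~\cite{Lee}, the
hypothesis means raising the cut-off at any fixed $\gamma>0$.

In summary, a common bath makes any number of identical spins genuinely
multipartite entangled. It does so at every coupling if it is cold enough, and
at every temperature if it is coupled strongly enough. At large $N$ the single
number $Q$ decides whether a finite amount of entanglement remains. Both
criteria can be tested through collective spin fluctuations.

Some questions remain open. The temperature $T_{\rm G}$ is only a sufficient
bound, and Theorem~\ref{thm3} gives no explicit constants.
Theorem~\ref{thm2} does not cover $Q=1$, the critical line, or baths with
$\int J\,d\omega=\infty$ such as the Lorentzian of Ref.~\cite{Lee}. Its part (a)
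also leaves room for entanglement that vanishes in trace norm as $N\to\infty$.

%% ===========================================================================
\bigskip\noindent
\textbf{Appendix A: Estimates for a finite number of spins}

We prove Eq.~\eqref{eq:two}. By continuity in $(K_n)$ it suffices to treat
finitely many modes, since any admissible bath is a limit of such baths with the
same $K(0)$.

\emph{The single-spin propagator.} The matrix $U_\xi$ is the spin-$s$
representation of the corresponding spin-$\frac12$ matrix
$u_\xi\in SL(2,\mathbb R)$. Expand $\Tr u_\xi$ in paths and pair each path with
its spin-reversed partner. The field then enters through a hyperbolic cosine, so
$\Tr u_\xi\ge2\cosh(\beta\Delta/2)$. Hence $u_\xi$ has eigenvalues
$e^{\pm\theta/2}$ with $\theta=\theta_\xi\ge\beta\Delta$, and it has a real
logarithm. It follows that
\[
U_\xi=e^{\theta\,\mathbf q\cdot\mathbf s},\qquad z_\xi=z_s(\theta),
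\]
where $\mathbf q\cdot\mathbf q=1$, $q_x$ and $q_z$ are real, and $q_y$ is
imaginary. Moreover
\[
\Tr(r_\xi\mathbf s)=m\,\mathbf q,\qquad
\Tr(r_\xi s_y^2)-[\Tr(r_\xi s_y)]^2=V+(m'-V)q_y^2 .
\]
For real $\mathbf q$ these are the usual moments of a spin in a field, and they
extend to complex unit vectors by analyticity. Concavity gives
$m'\le m/\theta\le V$, and $2V\ge s(s+1)-s^2=s$. As $q_y^2\le0$, the last
expression is at least $s/2$. Averaging with $\E_*$ gives
\begin{equation}\label{eq:anti}
\av{A_y^2}\ge\frac s2,\qquad\text{where}\quad
A_\ell=\frac{s_\ell^{(1)}-s_\ell^{(2)}}{\sqrt2}.
\end{equation}

\emph{The bound on $w$.} The trace of $r_\xi^{\otimes N}$ over the multiplet of
spin $Ns$ is $z_{Ns}(\theta)/z_s(\theta)^N$. Since
$z_{Ns}\ge e^{(N-1)s\theta}z_s$ and $z_s\le e^{s\theta}/(1-e^{-\theta})$, this
trace is at least $(1-e^{-\theta})^{N-1}$. Thus $w\le(N-1)\E_*e^{-\theta}$.

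We already know that $\E_*e^{-\theta}\le e^{-\beta\Delta}$. Next,
$z_\xi\le(2s+1)e^{s\theta}$ and $(2s+1)^{1/s}\le4$ give
$e^{-\theta}\le4z_\xi^{-1/s}$. Because $Ns\ge1$, Jensen's inequality yields
\[
\E_*e^{-\theta}\le4\,\E z_\xi^{N-1/s}/Z\le4Z^{-1/(Ns)} .
\]
Keeping one constant path $S_z=\pm Ns$ shows that
$Z\ge\exp[\beta Ns(|\epsilon|+\Lambda/2)]$. Finally
$\max(\Delta,|\epsilon|+\Lambda/2)\ge\Omega/3$, so
$\E_*e^{-\theta}\le4e^{-\beta\Omega/3}$. This proves the first bound in
Eq.~\eqref{eq:two}.

The measurable quantity in Eq.~\eqref{eq:wbar} is
$\bar w=(N-1)\E_*(s^2-m^2)/(2s)$. Since $s-m\le1/(e^\theta-1)$, it obeys the
same bound with an extra factor $1/(1-e^{-\beta\Delta})$.

\emph{A lower bound on the susceptibility.} Let $E_a$ and $p_a$ be the
eigenvalues and Gibbs weights of $H$, and put $\omega_{ba}=E_b-E_a$. For a
Hermitian spin operator $A$ define the positive measure
\[
\mu_A=\sum_{\omega_{ba}>0}2\omega_{ba}(p_a-p_b)|A_{ab}|^2\,\delta_{\omega_{ba}} .
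\]
Its mass is $\av{[A,[H,A]]}$, and $d\mu_{i[H,A]}=\omega^2d\mu_A$. For each spin,
\[
i[H,s_z]=-\Delta s_y,\qquad [s_z,[H,s_z]]=\Delta s_x,\qquad
[s_y,[H,s_y]]=\Delta s_x+(\epsilon+B)s_z ,
\]
and double commutators between different spins vanish. Differentiating $\ln Z$
with respect to a common scale of the $g_k$ gives
$\beta\av{BS_z}=\sum_nK_n\av{S_n^2}\le\beta K(0)N^2s^2$. Hence
$\av{[s_y,[H,s_y]]}\le s\Omega$.

Put $x=\av{s_x}/(s\Delta)$. The relations above give
$\int\omega^{-2}d\mu_{A_y}=sx$ and $\int d\mu_{A_y}\le s\Omega$. Being a
commutator with $H$, the operator $A_y$ has no matrix elements between states of
equal energy. Following Harris~\cite{Harris}, we use $\coth u\le1+1/u$ and the
Cauchy--Schwarz inequality. With Eq.~\eqref{eq:anti} this gives
\[
\frac s2\le\av{A_y^2}=\int\frac{\coth(\beta\omega/2)}{2\omega}\,d\mu_{A_y}
\le sTx+\frac s2\sqrt{x\Omega}.
\]
Set $R=2\Omega$. If $T\le\Omega/4$ and $x<1/R$, the right side is below
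$s(1/8+1/\sqrt8)<s/2$. Therefore $x\ge1/R$.

The measure $\mu_{S_z}$ has mass $Ns\Delta^2x$ and second moment at most
$Ns\Delta^2\Omega$. For $n\ne0$, the spectral representation and Jensen's
inequality now bound the susceptibility $\chi_n=\av{S_n^2}$:
\begin{equation}\label{eq:chi}
\chi_n=\int\frac{d\mu_{S_z}}{\omega^2+\nu_n^2}
\ge\frac{Ns\Delta^2x}{\nu_n^2+\Omega/x}
\ge\frac{Ns\Delta^2}{R(\nu_n^2+R^2)}=:\underline\chi_n .
\end{equation}

\emph{The bound on $C$.} Let
$M(\tau)=\delta\ln z_\xi/\delta\xi(\tau)=\Tr[r_\xi(\tau)s_z]$, where
$r_\xi(\tau)$ is $r$ for the field shifted cyclically by $\tau$. The function
$M$ is periodic, and $M'(\tau)=i\Delta\Tr[r_\xi(\tau)s_y]$. The average $\E_*$
is invariant under these shifts. Equation~\eqref{eq:sign} and Parseval's
identity therefore give
\[
C=\frac{T}{\Delta^2}\sum_n\nu_n^2\,\E_*M_n^2,\qquad
M_n=\frac{\partial\ln z_\xi}{\partial\xi_n}.
\]
We have $\chi_n=Z^{-1}\E\,\partial^2z_\xi^N/\partial\xi_n^2$, so Gaussian
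integration by parts yields
\[
N\,\E_*(\xi_nM_n)=K_n\chi_n,\qquad \E_*\xi_n^2=K_n(1+K_n\chi_n).
\]
By the Cauchy--Schwarz inequality,
\[
\E_*M_n^2\ge\frac{K_n\chi_n^2}{N^2(1+K_n\chi_n)} .
\]
The right side increases with $\chi_n$, so we may insert Eq.~\eqref{eq:chi}.
Here $K_n\underline\chi_n\le\Lambda\Delta^2/R^3\le1/54$. Also
$K_n\ge K(R)R^2/(\nu_n^2+R^2)$, as one checks mode by mode. Thus
\[
C\ge\frac{54}{55}\,s^2\Delta^2K(R)\;T\sum_{n\in\mathbb Z}f(\nu_n),\qquad
f(\nu)=\frac{\nu^2}{(\nu^2+R^2)^3}.
\]
On $[0,\infty)$ the function $f$ is unimodal, with integral $\pi/(16R^3)$ and
maximum $4/(27R^4)$. Its Riemann sum with step $2\pi T$ falls short of the
integral by at most $2\pi T\max f$. Since $T\le R/8$,
\[
T\sum_nf(\nu_n)\ge\frac1{16R^3}-\frac{8T}{27R^4}\ge\frac{11}{432R^3}.
\]
Hence $C\ge s^2\Delta^2K(R)/(40R^3)=s^2\delta$. $\square$

%% ===========================================================================
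\bigskip\noindent
\textbf{Appendix B: The boundary at large $N$}

We apply Laplace's method for Gaussian integrals~\cite{Ellis} to
Eq.~\eqref{eq:rep}. The integrand is an operator on all $N$ spins and must be
controlled in trace norm, so we give the argument in full. The assumption on $J$
ensures $\sum_n\kappa_n<\infty$. Also $\kappa_n\le\kappa_1<1$ for $n\neq0$.

\emph{The maximisers.} By symmetry take $\epsilon\ge0$. With $y=\epsilon+h$ and
$p(y)=\lambda m(\beta E_h)/E_h$,
\[
\phi'=\frac\beta\lambda\,\big[y\,(p(y)-1)+\epsilon\big].
\]
Strict concavity of $m$ gives $p'<0$ for $y>0$, and $p\to0$ as $y\to\infty$. If
$\epsilon>0$, comparing $y$ with $-y$ shows that a maximiser has $y>0$. It is
then the unique zero of $p-1+\epsilon/y$, and this zero is simple. If
$\epsilon=0$, the maximiser is $y=0$ when $p(0)<1$. When $p(0)>1$, the
maximisers are the two simple zeros of $p-1$.

In all these cases $\phi''<0$ and $\alpha=p\Delta^2\le E^2$ at a maximiser.
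Since $\phi\to-\infty$ quadratically, for all small $c_0>0$ and all real $x$,
\begin{equation}\label{eq:quad}
\phi(x)\le\max\phi-c_0\,d(x)^2,
\end{equation}
where $d(x)$ is the distance to the set of maximisers.

\emph{Domination in trace norm.} Split the average in Eq.~\eqref{eq:rep}
according to which maximiser $h$ is nearest to $\bar\xi=T\int\xi\,d\tau$, and
let $\mathbf 1_h$ be the indicator of that region. Substitute
$\xi=h+\zeta/\sqrt N$. Then
\begin{equation}\label{eq:shift}
\rho\propto\sum_h\E_\zeta\big[\mathbf 1_hD_N\,r_\xi^{\otimes N}\big],\qquad
D_N=\Big(\frac{z_\xi}{z_s(\theta)}\Big)^N
\exp\Big(-\frac{\sqrt Nh}{\lambda}\int\zeta\,d\tau\Big),
\end{equation}
where the $\zeta_n$ are independent centred Gaussians of variance
$\lambda\kappa_n$.

H\"older's inequality for Schatten norms gives
\[
\|U_\xi\|_1\le\exp\Big(T\int_0^\beta\ln z_s(\beta E_{\xi(\tau)})\,d\tau\Big).
\]
It applies directly to step functions with equal steps, and the general case
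follows by continuity in $L^1$. On the region $\mathbf 1_h=1$ we have
$d(\xi(\tau))^2\ge\frac12(\bar\xi-h)^2-(\xi(\tau)-\bar\xi)^2$. With
Eq.~\eqref{eq:quad} we obtain, on that region,
\begin{align}
\ln\big(D_N\|r_\xi\|_1^N\big)
&\le\frac1{2\lambda}\sum_n\zeta_n^2+NT\int[\phi(\xi(\tau))-\phi(h)]\,d\tau\nonumber\\
&\le\Big(\frac1{2\lambda}-\frac{c_0T}2\Big)\zeta_0^2
+\Big(\frac1{2\lambda}+c_0T\Big)\sum_{n\ne0}\zeta_n^2 .\label{eq:dom}
\end{align}
Choose $c_0$ with $(1+2c_0T\lambda)\kappa_1<1$. The exponential of the last line
is then integrable, because $\sum\kappa_n<\infty$, and it does not depend on
$N$. We may therefore take limits in Eq.~\eqref{eq:shift} at fixed $\zeta$.

\emph{Expansion at fixed $\zeta$.} Put $s_\parallel=(\Delta s_x+ys_z)/E$,
$s_\perp=(\Delta s_z-ys_x)/E$ and $\rho_0=e^{\theta s_\parallel}/z_s(\theta)$.
Then
\[
s_z=\frac{ys_\parallel+\Delta s_\perp}{E},\qquad
e^{us_\parallel}s_\perp e^{-us_\parallel}=s_\perp\cosh u-is_y\sinh u .
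\]
The linear term of $\ln D_N$ vanishes because $\phi'(h)=0$. Hence
$\mathbf 1_hD_N\to D_\infty=\exp(\frac12\sum_n\chi_n^0\zeta_n^2)$, where
$\chi^0_n$ is the susceptibility of one spin in the constant field. For $n\ne0$,
$\lambda\chi_n^0=\alpha/(\nu_n^2+E^2)$. Let $\E_\infty$ be the probability
average with weight $D_\infty$. Under it the $\zeta_n$ remain independent
centred Gaussians, now with variances
$\lambda\kappa_n/(1-\lambda\kappa_n\chi_n^0)$.

The Dyson series gives
\begin{equation}\label{eq:exp}
r_\xi=\rho_0+\frac{X+itY_0}{\sqrt N}+O(N^{-1}),\qquad
Y_0=\rho_0^{1/2}s_y\rho_0^{1/2},\qquad
t=-\frac\Delta E\int_0^\beta\!\zeta(\tau)\sinh\!\big[E(\tfrac\beta2-\tau)\big]d\tau .
\end{equation}
The matrix $X$ is real, symmetric and traceless, and depends only on the cosine
part $\zeta^{\rm c}$ of $\zeta$. The number $t$ depends only on the sine part.
Using
\[
\int_0^\beta\sin(\nu_n\tau)\sinh\!\big[E(\tfrac\beta2-\tau)\big]d\tau
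=\frac{2\nu_n\sinh(\theta/2)}{\nu_n^2+E^2},
\]
we find that $v=\E_\infty t^2$ satisfies
\begin{equation}\label{eq:vV}
vV=V\,\frac{8T\Delta^2\sinh^2(\theta/2)}{E^2}\sum_{n\ge1}
\frac{\lambda\kappa_n\nu_n^2}{(\nu_n^2+E^2)(\nu_n^2+E^2-\alpha\kappa_n)}=Q .
\end{equation}

\emph{Proof of (a).} We first note that tensor powers are insensitive to the
remainder in Eq.~\eqref{eq:exp}, a form of local asymptotic
normality~\cite{Guta}. Suppose $r$ and $r'$ have unit trace and both equal
$\rho_0+F/\sqrt N+O(N^{-1})$. Then
\begin{equation}\label{eq:lan}
\|r^{\otimes N}-r'^{\,\otimes N}\|_1\to0 .
\end{equation}
To see this, use the inner product
$(A,A')=\Tr(A^\dagger\rho_0^{-1/2}A'\rho_0^{-1/2})$ and its tensor powers. Its
norm dominates the trace norm, by H\"older's inequality~\cite{Temme}. Since
$(\rho_0,A)=\Tr A$, each of $(r,r)$, $(r,r')$ and $(r',r')$ equals
$1+(F,F)/N+o(1/N)$. Their $N$th powers share the limit $e^{(F,F)}$, which proves
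Eq.~\eqref{eq:lan}.

Let $\rho_{\rm c}$ be $r$ for the field $h+\zeta^{\rm c}/\sqrt N$. This field is
symmetric about $\beta/2$, so its propagator has the form $L^{\mathsf T}L$ with
$L$ real. Thus $\rho_{\rm c}$ is a real density matrix. Define
\[
\tilde r=\rho_{\rm c}^{1/2}\,e^{its_y/\sqrt N}\rho_{\rm c}^{1/2}.
\]
Then $\|\tilde r\|_1\le1$ and $\Tr\tilde r=1-t^2V/(2N)+o(1/N)$. The matrix
$\tilde r/\Tr\tilde r$ has the expansion \eqref{eq:exp}. By Eq.~\eqref{eq:lan},
for each $\zeta$,
\[
\big\|\mathbf 1_hD_N\,r_\xi^{\otimes N}-D_\infty e^{t^2V/2}\,\tilde r^{\otimes N}\big\|_1\to0 .
\]
If $Q=vV<1$, the function $D_\infty e^{t^2V/2}$ is integrable. Together with
Eq.~\eqref{eq:dom}, this shows that the convergence also holds after averaging
over $\zeta$.

Now average over $t$, which is independent of $\rho_{\rm c}$:
\[
\E_\infty\big[e^{t^2V/2}\,\tilde r^{\otimes N}\big]
=\frac{1}{\sqrt{1-Q}}\;\E_\infty\Big[(\rho_{\rm c}^{1/2})^{\otimes N}
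\exp\Big(-\frac{vS_y^2}{2N(1-Q)}\Big)(\rho_{\rm c}^{1/2})^{\otimes N}\Big].
\]
The exponential is positive and diagonal in the product basis of $s_y$
eigenstates, so it is fully separable. Conjugation by a product operator,
averaging and summing over $h$ all preserve full separability. The trace of the
sum in Eq.~\eqref{eq:shift} tends to $\sum_h\E_\zeta D_\infty\in(0,\infty)$, so
normalising gives the required $\sigma_N$.

\emph{Proof of (b).} We build a bounded version of Simon's test~\cite{Simon},
which checks the uncertainty relation after partial transposition. Suppose first
that $h$ is unique. For $a$ in the real span of $s_\perp$ and $s_y$, let $W(a)$
act as $e^{ia/\sqrt N}$ on each spin of the first half and as $e^{-ia/\sqrt N}$
on each spin of the second. The partial transpose $\Gamma$ replaces $r_\xi$ by
$r_\xi^{\mathsf T}$ on the second half, which reverses $t$ in
Eq.~\eqref{eq:exp}. A spin in the first or second half thus contributes to the
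expectation of $W(a)^\dagger W(b)$ the factor
\[
1+\frac1N\Big\{\Tr\big[(\pm iX-tY_0)(b-a)\big]
+\Tr\big[\rho_0\big(ab-\tfrac12a^2-\tfrac12b^2\big)\big]\Big\}+o(1/N).
\]
The terms in $X$ cancel between the halves. Dominated convergence gives
\begin{equation}\label{eq:char}
\Tr\big[\rho^\Gamma W(a)^\dagger W(b)\big]\to
\exp\Big\{\frac v2\big(\Tr[Y_0(b-a)]\big)^2
+\Tr\big[\rho_0\big(ab-\tfrac12a^2-\tfrac12b^2\big)\big]\Big\}.
\end{equation}
Here $\Tr(Y_0s_\perp)=0$. Also $\Tr(Y_0s_y)=V/\cosh(\theta/2)$, because $s_y$
connects only adjacent eigenstates of $s_\parallel$. The case $a=0$,
$b\propto s_y$ gives the limiting distribution of $S_y/\sqrt N$ quoted in the
main text, which is the same for both signs of $h$.

Put $k=\coth(\theta/2)$ and
\[
O=[W(\eta s_\perp)-1]-ik\,[W(\eta s_y)-1].
\]
Expand Eq.~\eqref{eq:char} in $\eta$. The coefficients in $O$ sum to zero, so
only terms bilinear in $a$ and $b$ survive at order $\eta^2$. Using
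$[s_\perp,s_y]=-is_\parallel$, $km=2V$ and Eq.~\eqref{eq:vV}, we find
\[
\lim_{N\to\infty}\Tr(\rho^\Gamma O^\dagger O)
=\eta^2\Big[V(1+k^2)-km-\frac{k^2vV^2}{\cosh^2(\theta/2)}\Big]+\mathcal O(\eta^4)
=\frac{\eta^2V(1-Q)}{\sinh^2(\theta/2)}+\mathcal O(\eta^4).
\]
For $Q>1$ fix $\eta$ so small that this is negative. The operator
$(O^\dagger O)^\Gamma$ has nonnegative expectation in every state with positive
partial transpose. It is a fixed linear combination of product unitaries, so its
norm is bounded uniformly in $N$. This proves (b) when $h$ is unique.

If there are two maximisers $\pm h$, reserve a fixed number $j$ of spins in each
half. Build $O$ for $h>0$ on the remaining spins, and multiply $O^\dagger O$ by
the projector of the reserved spins on $s_z=s$. In the limit, the contribution
of $\pm h$ acquires the factor $\pi_\pm^{2j}$, where
\[
\pi_\pm=\big[\cosh(\theta/2)\pm(h/E)\sinh(\theta/2)\big]^{2s}/z_s(\theta).
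\]
Apart from this factor, the contribution of $+h$ is a fixed negative number,
while that of $-h$ is bounded independently of $j$ by Eq.~\eqref{eq:dom}. Since
$\pi_+>\pi_-$, the total is negative for large $j$, and (b) follows as before.
$\square$

%% ===========================================================================
\bigskip\noindent
\textbf{Appendix C: Dimension of the entanglement}

As $\omega_{\rm c}\to\infty$, $K(0)$ stays fixed and $K_n\to K(0)$. By
continuity and Parseval's identity, $\rho$ tends to the Gibbs state of
\[
H_\infty=-\Delta S_x-\epsilon S_z-\tfrac12K(0)S_z^2 .
\]
By the Perron--Frobenius theorem, $H_\infty$ has a unique ground state $\psi$,
whose amplitudes in the $s_z$ product basis are all positive. The states of
GME-dimension at most $2s$ form a compact set. It therefore suffices to show
that $\psi$ has Schmidt rank at least $2s+1$ across every cut. We adapt Lieb's
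reflection-positivity argument~\cite{Lieb}.

Let $|u\rangle$, $0\le u\le\pi$, be the spin coherent state at polar angle $u$
with nonnegative amplitudes, and let $|+\rangle=|u=\pi/2\rangle$. The overlap
$\langle+|u\rangle$ is bounded below by a positive constant. Hence the vectors
$\int|u\rangle^{\otimes N}d\mu(u)$, with $\mu$ a finite positive measure, form a
closed cone. This cone is preserved by $e^{aS_x}$ for $a\ge0$ and by $e^{bS_z}$
for real $b$. By Gaussian averaging it is also preserved by $e^{aS_z^2}$, and so
by $e^{-\tau H_\infty}$ through the Trotter formula. Applying this operator to
$|+\rangle^{\otimes N}$ and letting $\tau\to\infty$ shows that
$\psi=\int|u\rangle^{\otimes N}d\mu(u)$ for some $\mu$.

Choose spins $i,j$ on opposite sides of the cut and project all others on
$|+\rangle$. This cannot increase the Schmidt rank. The resulting vector has the
real positive semidefinite coefficient matrix
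\[
\mathcal M=\int|u\rangle\langle u|\;\langle+|u\rangle^{N-2}\,d\mu(u).
\]
Let $a$ be a real vector in $\ker\mathcal M$, so that $\langle a|u\rangle=0$ on
the support of $\mu$. Apply
$\langle a|_i\langle a|_j\langle+|^{\otimes(N-2)}$ to the eigenvalue equation
for $\psi$. Every term vanishes unless it acts on both $i$ and $j$, which leaves
\[
K(0)\,\langle a|s_z\mathcal Ms_z|a\rangle=0 .
\]
Thus $\ker\mathcal M$ is invariant under $s_z$. If it were nonzero, it would
contain an eigenvector $|l\rangle$ of $s_z$. But
$\langle l|\mathcal M|l\rangle$ is a positive combination of amplitudes of
$\psi$, and so is positive. Hence $\mathcal M$ has rank $2s+1$. $\square$

\end{document}
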